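\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[left=27mm,right=27mm,top=20mm,bottom=20mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\wo}[1]{\texttt{#1}}

\title{A computer-free classification of the irreducible\\ switching methods of level 2 up to size 12}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abiad, van de Berg and Simoens used a computer search to classify the irreducible switching methods that come from an indecomposable regular orthogonal matrix of level 2 and order at most 12. We prove this classification by hand. For the infinite family of such matrices, a switching set is encoded by a digraph, and an intermediate switching gives an equitable partition of that digraph. For the two sporadic matrices, reducibility is decided by the action of the graph on a binary code. We also determine when their two infinite families of switching methods are irreducible, which they had left open.\\

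\noindent\textbf{Keywords:} switching, cospectral graphs, level 2, equitable partition, unimodular lattice\\
\noindent\textbf{MSC:} 05C50
\end{abstract}

\section{Introduction}

Two graphs are cospectral and have cospectral complements exactly when their adjacency matrices are conjugate under a regular orthogonal matrix \cite{JN}. A \emph{switching method} produces such pairs by applying one fixed matrix of this kind to a small set of vertices. The best known example, due to Godsil and McKay \cite{GM}, uses the matrix $\frac12J-I$ of order 4. This matrix has level 2, and the indecomposable regular orthogonal matrices of level 2 are known \cite{CRS,WX}: there is one infinite family, and there are two sporadic matrices.

Abiad and Haemers \cite{AH} studied the methods of orders 6, 7 and 8. Mao, Wang, Liu and Qiu \cite{MWLQ} and Mao and Yan \cite{MY} found methods of arbitrarily large order. Abiad, van de Berg and Simoens \cite{ABS} then asked which methods cannot be carried out as a sequence of smaller ones, and their main result lists these \emph{irreducible} methods up to order 12. For the orders 7, 8, 10 and 12, their proof generates all possible switching sets by computer and searches for factorizations of each. We know of no other proof.

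Here we prove the full classification (Theorem~\ref{thm:main}) without a computer. In the infinite family, conjugation just moves the $2\times2$ blocks of the adjacency matrix, following a rule that is recorded by a digraph. A duality leaves only the out-degrees 1 and 2 to be treated, and irreducibility can be read from the characteristic polynomial of the digraph. For the sporadic matrices, the graph acts on a binary code of dimension 3 or 4, and invariant subcodes give factorizations. Some finite checking remains, and all of its data appear in three small tables and one example on seven vertices. No result of \cite{ABS} or \cite{AH} is used. The only substantial results that we quote are Theorems~\ref{thm:crs} and~\ref{thm:kneser}.

Several ingredients have earlier sources. The integrality criterion in Lemma~\ref{lem:code}(i) is due to Wang, Wang and Yu \cite[Lemma~8]{WWY}. Invariant subspaces modulo a prime go back to Wang and Xu \cite{WX06}, and Xiang \cite{Xiang} describes cospectral mates by invariant unimodular lattices. The lattice in Lemma~\ref{lem:split} is built as in Kneser's neighbour method \cite{Kneser}. The parity of the blocks in Lemma~\ref{lem:move} was observed in \cite{MY,ABS}, and Lemma~\ref{lem:chain} sharpens a lemma from \cite[Section~5]{ABS}. Singer cycles were connected to Fano switching by Ihringer and Simoens \cite{IS}. We also use Seidel switching \cite{Seidel}.

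Section~\ref{sec:prelim} fixes the terminology, and Section~\ref{sec:level2} introduces the code and the digraph. Criteria for reducibility follow in Section~\ref{sec:red}. We apply them to the methods of \cite{MWLQ} and \cite[Section~4]{ABS} in Section~\ref{sec:families}, and to the classification in Section~\ref{sec:class}. Section~\ref{sec:end} contains some final remarks.

\section{Preliminaries}\label{sec:prelim}

We write $I$, $J$, $O$ and $\1$ for the identity matrix, the all-ones matrix, the zero matrix and the all-ones vector. Sets are identified with their characteristic vectors, and a bar denotes reduction modulo 2. The \emph{norm} of a vector $x$ is $x\cdot x$. For a set $Q$ of vertices of a graph, $\varepsilon(Q)$ is the number of edges inside $Q$, and $\deg_Q(v)$ is the number of neighbours of $v$ in $Q$.

An orthogonal matrix $R$ is \emph{regular} if $R\1=\1$. It has \emph{level at most 2} if $2R$ is integral, and \emph{level 2} if moreover $R$ is not integral. It is \emph{decomposable} if permuting its rows and columns can make it block diagonal with more than one block.

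\begin{theorem}[\cite{CRS,WX}]\label{thm:crs}
After permuting rows and columns, every indecomposable regular orthogonal matrix of level 2 equals $R_4=\frac12J-I$, or $R_{2m}=\frac12\,\mathrm{circulant}(J,O,\dots,O,2I-J)$ with $m\geq3$, or
\[
R_{\mathrm{Fano}}=\tfrac12\,\mathrm{circulant}(-1,1,1,0,1,0,0),\quad\text{or}\quad
R_{\mathrm{cube}}=\frac12\begin{bmatrix}-I&I&I&I\\ I&-Z&I&Z\\ I&Z&-Z&I\\ I&I&Z&-Z\end{bmatrix}.
\]
In $R_{2m}$ and $R_{\mathrm{cube}}$ the blocks have order 2, and $Z=J-I$.
\end{theorem}

\begin{theorem}[{see \cite{Kneser} or \cite[Chapter~16]{CS}}]\label{thm:kneser}
A positive definite integral unimodular lattice of rank at most 8 that contains a vector of odd norm has an orthonormal basis.
\end{theorem}

As in \cite{ABS}, $\cV_R$ denotes the set of 01-vectors $v$ for which $R^Tv$ is a 01-vector, and $\cB_R$ the set of adjacency matrices $B$ for which $R^TBR$ is an adjacency matrix. Conjugation with $\mathrm{diag}(R,I)$ turns a graph into a graph precisely when the switching set induces a member of $\cB_R$ and every other vertex has its neighbourhood in that set in $\cV_R$.

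\begin{definition}[\cite{ABS}]
Let $B\in\cB_R$. A factorization of $R$ into regular orthogonal matrices of level at most 2 is \emph{valid} if every initial partial product $P$ satisfies $B\in\cB_P$ and $\cV_R\subseteq\cV_P$. We call $B$ \emph{reducible} if there is a valid factorization whose factors are all decomposable, and \emph{irreducible} otherwise.

\emph{Equivalence} on $\cB_R$ is generated by the following operations: taking the complement $J-I-B$; conjugating with a permutation matrix $\Pi$ such that $\Pi^TR$ is a column permutation of $R$; and, if $R=R_{2m}$, complementing an off-diagonal $2\times2$ block together with its transpose.
\end{definition}

The first two operations clearly preserve reducibility. For the third one, this will follow from Lemma~\ref{lem:chain}.

\section{Switching methods of level 2}\label{sec:level2}

\subsection{The code of a matrix}

Let $R$ be a regular orthogonal matrix of order $n$ and level at most 2. Put
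\[
L=\Z^n,\qquad L_R=R\Z^n,\qquad \cC_R=\{\overline{2y}: y\in L_R\}\subseteq\F_2^n.
\]
The \emph{code} $\cC_R$ is spanned by the columns of $2R$ modulo 2, and it is isomorphic to $L_R/(L\cap L_R)$.

\begin{lemma}\label{lem:code}
\begin{enumerate}[(i)]
\item An adjacency matrix $B$ lies in $\cB_R$ if and only if $R^TBR$ is integral, that is, $BL_R\subseteq L_R$. In that case $B\cC_R\subseteq\cC_R$.
\item A vector $x\in L$ lies in $L_R$ if and only if $\bar x\in\cC_R^\perp$. The 01-vectors with this property form $\cV_R$.
\item A column of $R$ is either a standard basis vector $e_j$, or $\frac12Q-e_j$ with $j\in Q$ and $|Q|=4$. In the second case, $\varepsilon(Q)=2\deg_Q(j)$ for every $B\in\cB_R$.
\end{enumerate}
\end{lemma}
\begin{proof}
Passing from $B$ to $R^TBR$, or from $x$ to $R^Tx$, preserves the sum of the entries and the sum of their squares. For an integral array, these two sums agree exactly when all entries are 0 or 1. The trace of $B$ is preserved too. This gives (i). It also gives (ii), since $x\in L_R$ means that $x$ has an integral inner product with every column. Finally, a column $r$ has norm 1 and sum 1, which determines its shape, and $0=r^TBr=\frac12\varepsilon(Q)-\deg_Q(j)$.
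\end{proof}

\subsection{The digraph of a switching set}\label{sec:digraph}

Let $m\geq3$. The coordinates of $R_{2m}$ come in pairs, which we call $C_0,\dots,C_{m-1}$, numbered \emph{from last to first} and with indices in $\Z/m\Z$. Let $s_i$ and $d_i$ be the vectors that equal $(1,1)$ and $(1,-1)$ on $C_i$ and vanish elsewhere. For a permutation $\sigma$ of $\Z/m\Z$, define the regular orthogonal matrix $R_\sigma$ by
\[
R_\sigma^Ts_i=s_i,\qquad R_\sigma^Td_i=d_{\sigma(i)}.
\]
Then $R_{2m}=R_\gamma$ for the cycle $\gamma\colon i\mapsto i+1$. We have $R_\sigma^TR_\tau=R_{\tau\sigma^{-1}}$, and $R_\sigma$ is indecomposable if and only if $\sigma$ is an $m$-cycle. The code of $R_\gamma$ is spanned by the vectors $\overline{s_i+s_{i+1}}$. Hence $\cV_{R_\gamma}$ consists of the unions of pairs and the transversals of the pairs, and it is contained in every $\cV_{R_\sigma}$.

Call an adjacency matrix $B$ \emph{even} if each of its $2\times2$ blocks contains an even number of ones. The blocks of $J-2B$ then have rank one, so
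\begin{equation}\label{eq:rankone}
J-2B=\sum_{i,j}\pm\, p_{ij}\,p_{ji}^T\qquad\text{with }p_{ij}\in\{s_i,d_i\}.
\end{equation}
The \emph{digraph} $X$ of $B$ has an arc $i\to j$ if $p_{ij}=d_i$. We also write $X$ for its adjacency matrix, and $X_i$ for the set of out-neighbours of $i$. Concretely, with $N=\left[\begin{smallmatrix}0&0\\1&1\end{smallmatrix}\right]$, the block $B_{ij}$ or its complement equals
\[
O,\ N,\ N^T,\ I\qquad\text{according as}\qquad (X_{ij},X_{ji})=(0,0),\ (1,0),\ (0,1),\ (1,1).
\]
We say that $\sigma$ is \emph{admissible} for $X$ if the map
\[
\varphi_\sigma(i,j)=\bigl(\sigma^{X_{ij}}(i),\ \sigma^{X_{ji}}(j)\bigr)
\]
is a bijection of $(\Z/m\Z)^2$. A \emph{switching digraph} is a loopless digraph for which $\gamma$ is admissible.

\begin{lemma}\label{lem:move}
An even matrix $B$ lies in $\cB_{R_\sigma}$ if and only if $\sigma$ is admissible for its digraph. Every member of $\cB_{R_{2m}}$ is even, and the equivalence classes of $\cB_{R_{2m}}$ correspond bijectively to the switching digraphs up to rotation of $\Z/m\Z$.
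\end{lemma}
\begin{proof}
By \eqref{eq:rankone}, conjugation with $R_\sigma$ moves the block of $J-2B$ in position $(i,j)$ to position $\varphi_\sigma(i,j)$. If $\varphi_\sigma$ is bijective, the result is a $\pm1$-matrix and Lemma~\ref{lem:code}(i) applies. If not, the result has a zero block.

Let $B\in\cB_{R_{2m}}$. Since $B$ preserves the code and $\bar s_j$ is orthogonal to it, the parity of $s_j^TBs_i$ does not depend on $i$. It is even for $i=j$, so $B$ is even. A loop at $i$ forces a loop at $i+1$, for otherwise $\varphi_\gamma$ identifies $(i,i)$ and $(i+1,i+1)$. Complementing $B$ toggles all loops and changes no other arc, so we may take $X$ loopless. Then $X$ determines $B$ up to complementing off-diagonal blocks.

Finally, a permutation matrix as in the definition of equivalence permutes the pairs, which are the vectors of weight 2 in $\cV_{R_\gamma}$. It also permutes the columns $\frac12(s_{i+1}\pm d_i)$. So it rotates $\Z/m\Z$, and all rotations occur.
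\end{proof}

From now on $X$ is loopless. An arc is \emph{double} if its reverse is an arc too, and \emph{single} otherwise. In these terms, $\sigma$ is admissible if and only if \emph{the edges of the underlying graph of $X$ are permuted when we apply $\sigma$ to the tail of each single arc and to both ends of each double arc}. In particular, for admissible $\sigma$,
\begin{equation}\label{eq:adj}
\text{if $v\to w$ is a single arc, then $\sigma(v)$ is adjacent to $w$ in the underlying graph.}
\end{equation}

\section{Reducibility}\label{sec:red}

\subsection{Chains of admissible permutations}

\begin{lemma}\label{lem:chain}
A matrix with switching digraph $X$ is reducible if and only if there are admissible permutations $1=\sigma_0,\sigma_1,\dots,\sigma_\ell=\gamma$ such that no $\sigma_i\sigma_{i-1}^{-1}$ is an $m$-cycle.
\end{lemma}
\begin{proof}
Such a chain gives the factors $R_{\sigma_{i-1}}^TR_{\sigma_i}$. For the converse, it suffices to show that a partial product $P$ of a valid factorization is a column permutation of some $R_\sigma$. The vectors $P^Ts_i$ are orthogonal 01-vectors of weight 2, so after permuting columns, $P^Ts_i=s_i$. Since $d_i$ is a difference of two transversals, $P^Td_i$ is integral. It has norm 2 and is orthogonal to every $s_j$, so it equals $\pm d_{\sigma(i)}$ for a permutation $\sigma$. Swapping columns within pairs removes the signs.
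\end{proof}

We therefore call $X$ itself reducible or irreducible. Two special cases of the lemma will be enough.
\begin{enumerate}[(A)]
\item If $\sigma$ is admissible and neither $\sigma$ nor $\gamma\sigma^{-1}$ is an $m$-cycle, then $X$ is reducible.
\item If every admissible $\sigma\neq1$ is an $m$-cycle, then $X$ is irreducible.
\end{enumerate}
Call distinct vertices $a$ and $b$ \emph{twins} if $X_{ab}=X_{ba}$ and $X_{aj}=X_{bj}$ for all $j\neq a,b$. Then $\varphi_{(a\,b)}$ is an involution, so the transposition $(a\,b)$ is admissible. Since $\gamma\cdot(a\,b)$ has two cycles, (A) shows that \emph{an irreducible digraph has no twins}.

The next lemma is our tool for proving irreducibility.

\begin{lemma}\label{lem:equitable}
Let $X$ be a switching digraph. The cycles of an admissible permutation $\sigma$ form an equitable partition of $X$: for each cycle $\Omega$, we have $|X_i\cap\Omega|=|X_{\sigma(i)}\cap\Omega|$ for all $i$. Consequently:
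\begin{enumerate}[(i)]
\item All vertices of $X$ have the same out-degree $k$.
\item If $\sigma$ has $r$ cycles, then $q_X(x)=\det(xI-X)/(x-k)$ has a factor of degree $r-1$ over $\mathbb{Q}$. So if $q_X$ is irreducible, then $X$ is irreducible.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $\sigma(i)\neq i$. The map $\varphi_\sigma$ permutes $\Z/m\Z\times\Omega$. It moves $|X_i\cap\Omega|$ elements into $\{\sigma(i)\}\times\Omega$, and $|X_{\sigma(i)}\cap\Omega|$ elements out of it, so these numbers are equal. Taking $\sigma=\gamma$ gives (i). The vectors that are constant on each cycle form an $X$-invariant space of dimension $r$ containing $\1$. Together with (B), this gives (ii).
\end{proof}

There are two useful involutions on switching digraphs. The \emph{dual} $X^*$ is the loopless complement of $X$, with each vertex $v$ renamed $-v$. The \emph{mirror image} of $X$ is the digraph $X'$ of $R_\gamma^TBR_\gamma$, again with $v$ renamed $-v$.

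\begin{lemma}\label{lem:sym}
The dual and the mirror image of a switching digraph $X$ are switching digraphs, and each of them is reducible if and only if $X$ is.
\end{lemma}
\begin{proof}
Off the diagonal, the map $\varphi_{\sigma^{-1}}$ of the complement equals $(\sigma^{-1}\times\sigma^{-1})\circ\varphi_\sigma$. So $\sigma$ is admissible for $X$ if and only if $\sigma^{-1}$ is admissible for the complement. Since $R_\gamma R_{\sigma\gamma^{-1}}=R_\sigma$, this is also equivalent to $\sigma\gamma^{-1}$ being admissible for $X'$. In both cases, chains from $1$ to $\gamma$ correspond to chains between $1$ and $\gamma^{-1}$ whose steps have the same cycle types. The renaming turns $\gamma^{-1}$ into $\gamma$.
\end{proof}

The dual has out-degree $m-1-k$, and a digraph with $k=0$ has twins. Hence we only need to study $1\leq k\leq(m-1)/2$.

\subsection{Invariant subcodes}

\begin{lemma}\label{lem:split}
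Let $R$ be regular orthogonal of level 2 and order $n\leq8$, let $B\in\cB_R$, and let $\cK$ be a $B$-invariant subspace of $\cC_R$. Suppose that one of the lattices
\[
M=\{x\in L:\bar x\in\cK^\perp\},\qquad M'=\{y\in L_R:\overline{2y}\in\cK\}
\]
contains a vector of odd norm. Then there is a valid factorization $R=PP'$ with $\dim\cC_P=\dim\cK$ and $\dim\cC_{P'}\leq\dim\cC_R-\dim\cK$.
\end{lemma}
\begin{proof}
Both $M$ and $M'$ are $B$-invariant and contain $L\cap L_R$. The inner products between them are integers, so $\Lambda=M+M'$ is an integral lattice. We have $\Lambda\cap L=M$ and $[\Lambda:M]=|\cK|=[L:M]$, so $\Lambda$ is unimodular. By Theorem~\ref{thm:kneser}, it has an orthonormal basis $p_1,\dots,p_n$.

The congruence $z\cdot z\equiv z\cdot\1\pmod2$ holds on $L$ and on $L_R$, and hence on $\Lambda$. So the numbers $p_i\cdot\1$ are odd. Their squares add up to $n$, so after changing signs they all equal 1. Thus $P=[p_1\ \cdots\ p_n]$ is regular orthogonal with $L_P=\Lambda$. Put $P'=P^TR$. Both matrices have level at most 2, because $2\Lambda\subseteq L$ and $2L_R\subseteq\Lambda$. The factorization is valid by Lemma~\ref{lem:code}, since $B\Lambda\subseteq\Lambda$ and $\cV_R\subseteq\Lambda$. Finally, $|\cC_P|=[\Lambda:M]=|\cK|$ and $|\cC_{P'}|=[L_R:L_R\cap\Lambda]\leq[L_R:M']=|\cC_R|/|\cK|$.
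\end{proof}

\section{Three infinite families of switching methods}\label{sec:families}

Define digraphs $S_m$ (for odd $m\geq3$) and $F_m$ (for $m\geq5$) by
\[
S_m\colon\ v\to v+\tfrac{m+1}2,\qquad\qquad F_m\colon\ v\to v-1\ \text{ and }\ v\to v+2.
\]
All their arcs are single, and $\gamma$ is admissible. Indeed, it rotates the underlying cycle of $S_m$, and in $F_m$ it sends $\{v,v-1\}$ to $\{v+1,v-1\}$ and $\{v,v+2\}$ to $\{v+1,v+2\}$. The digraph $S_m$ describes Sun graph switching \cite{MWLQ}, while $S_m^*$ and $F_m$ describe the two methods of \cite[Section~4]{ABS}. So Lemmas~\ref{lem:move} and~\ref{lem:sym} reprove that these three methods work. The irreducibility of $S_m$ was shown in \cite{ABS}, and that of $S_m^*$ and $F_m$ was posed there as a problem.

\begin{theorem}\label{thm:families}
\begin{enumerate}[(i)]
\item A switching digraph of out-degree 1 is irreducible if and only if $m$ is odd and it equals $S_m$. In particular, $S_m^*$ is irreducible.
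\item $F_m$ is irreducible if and only if $m\neq6$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Let $X$ be irreducible with $X_v=\{f(v)\}$. As there are no twins, $f$ is injective and all arcs are single. By \eqref{eq:adj}, $v+1$ is adjacent to $f(v)$. Since $f(v+1)\neq f(v)$, we get $f(f(v))=v+1$. So $f$ commutes with $\gamma$, and $f(v)=v+a$ with $2a\equiv1\pmod m$. Conversely, for $S_m$, condition \eqref{eq:adj} gives $\sigma(v)\in\{v,v+1\}$ for all $v$. Only $1$ and $\gamma$ have this property, so (B) applies.

(ii) For $m\geq8$, the only common neighbours of $v-1$ and $v+2$ are $v$ and $v+1$, and we conclude in the same way. For $m\in\{5,7\}$, the roots of $q_X$ are the numbers $\zeta^{-1}+\zeta^2$, with $\zeta$ a primitive $m$-th root of unity. They are conjugate and distinct, so Lemma~\ref{lem:equitable}(ii) applies. For $m=6$, the vertices 0 and 3 are twins.
\end{proof}

\section{Classification of the irreducible methods up to size 12}\label{sec:class}

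By Theorem~\ref{thm:crs}, there are seven matrices to consider.

\begin{theorem}[{\cite[Section~6]{ABS}}]\label{thm:main}
The set $\cB_{R_4}$ consists of the regular graphs on four vertices, and all of them are irreducible. For the other six matrices, the irreducible members of $\cB_R$ are as follows, up to equivalence.
\begin{center}
\begin{tabular}{l|c|l}
$R$ & classes & representatives\\ \hline
$R_6$ & 1 & $S_3$\\
$R_{\mathrm{Fano}}$ & 2 & the two graphs of Theorem~\ref{thm:fano}\\
$R_8$, $R_{\mathrm{cube}}$ & 0 & \\
$R_{10}$ & 3 & $S_5$, $S_5^*$, $F_5$\\
$R_{12}$ & 18 & the nine digraphs of Table~\ref{tab:irr} and their duals
\end{tabular}
\end{center}
\end{theorem}

The case $R_4$ is immediate. Lemma~\ref{lem:code}(iii) forces the graph to be regular, and a regular graph commutes with $J$. By the same lemma, a decomposable factor of order 4 is a permutation matrix. The other cases take up the rest of this section.

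\subsection{Methods from the infinite family}

\subsubsection{Six and eight vertices}

For $m\in\{3,4\}$ we only need $k=1$. By Theorem~\ref{thm:families}(i), $S_3$ is the only irreducible digraph for $m=3$, and there is none for $m=4$.

\subsubsection{Digraphs of out-degree two}

Let $m\in\{5,6\}$ and $k=2$. We describe $X$ by a cyclic word of length $m$.

Lift $\varphi_\gamma$ to the bijection $(i,j)\mapsto(i+X_{ij},j+X_{ji})$ of $\Z^2$. It fixes the points with $i\equiv j\pmod m$ and changes $j-i$ by at most 1, so it permutes the strip $0<j-i<m$. Its non-trivial orbits in the strip are disjoint two-way infinite paths with steps $(1,0)$, $(0,1)$ and $(1,1)$. They do not cross, because these steps are edges of a plane grid. Each path passes once from $i=v$ to $i=v+1$, so there are $|X_v|=2$ paths. The map $(i,j)\mapsto(j,i+m)$ commutes with the lift and turns the strip upside down, so it interchanges the two paths.

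Regard the height $h=j-i$ of the lower path as a piecewise linear function of $t=i+j$. It is integral at integers, has period $2m$, and satisfies
\begin{equation}\label{eq:h}
h(t)\geq1,\qquad h(t)+h(t+m)<m.
\end{equation}
Conversely, every $2m$-periodic path satisfying \eqref{eq:h} defines a switching digraph. We have $X_v=\{f(v),g(v)\}$ modulo $m$, where $(v,f(v))$ is the last point of the path with $i=v$, and $(g(v),v)$ is the last one with $j=v$. The mirror image of $X$ has height function $h(-t)$, since $\varphi_\gamma^{-1}$ moves the blocks back.

Put $y_v=h(2v+1)$ and $z_v=h(2v)$. An odd $z_v$ or an even $y_v$ is the height at the midpoint of a level step. By looking at the step that leaves the point in question, we find
\begin{equation}\label{eq:fg}
f(v)-v=\begin{cases}1&\text{if }z_{v+1}=1,\\ 2&\text{if }z_{v+1}=2\geq y_{v+1},\\ 3&\text{if }y_{v+1}=3\geq z_{v+2},\end{cases}
\qquad
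v-g(v)=\begin{cases}1&\text{if }y_{v-1}=1,\\ 2&\text{if }z_{v-1}=2\leq y_{v-1},\\ 3&\text{if }y_{v-2}=3\leq z_{v-1}.\end{cases}
\end{equation}
By \eqref{eq:h}, $y_v\geq3$ implies $y_{v+3}\leq2$. For $m=5$ it even implies $y_{v+2}=z_{v+3}=y_{v+3}=1$.

If $X$ is irreducible, then neither $X$ nor its mirror image has twins. So every conclusion that we draw from the absence of twins also holds when read backwards.

\begin{lemma}
If $X$ is irreducible, then $z_v\leq2$ for all $v$.
\end{lemma}
\begin{proof}
Suppose that $z_1\geq3$. Then $y_0,y_1\geq3$. At most three consecutive terms $y_v$ exceed 2, so by symmetry we may assume that $y_{-1}\leq2$. Then $z_0=2$, $y_0=3$ and $g(1)=g(2)=-1$. From $y_1\geq3$ and $y_3\leq2$ we get $3\leq f(0)\leq f(1)\leq f(2)\leq4$. As 1 and 2 are not twins, $f(0)=f(1)=3$. As 0 and 1 are not twins, $g(0)\neq-1$, so $y_{-1}=2$. For $m=5$ this contradicts $y_1\geq3$.

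Let $m=6$. From $f(1)=3$ we get $y_2\leq2$, and the same argument read backwards gives $y_2=2$. Now $X_0=\{3,4\}$, $X_1=\{3,5\}$, $f(4)=6$, $g(3)=1$ and $y_3,y_4\leq2$. If $y_3=1$, then $X_4=X_0$. If $y_3=2$, then $X_3=X_1$. Both give twins.
\end{proof}

An irreducible $X$ is thus given by the cyclic word $y_0\cdots y_{m-1}$ in the letters 1, 2, 3, in which we put a hyphen between $y_{v-1}$ and $y_v$ if $z_v=1$. Hyphens occur only between two 1s. Let $\alpha_v=1$ if $y_v=3$, let $\alpha_v=-1$ if a hyphen precedes $y_v$, and let $\alpha_v=0$ otherwise. Let $\beta_v=1$ if $y_v=1$, and $\beta_v=0$ otherwise. Then \eqref{eq:fg} becomes
\begin{equation}\label{eq:word}
X_v=\{v+2+\alpha_{v+1},\ v-2+\beta_{v-1}\}.
\end{equation}
The word obeys the following rules, read in either direction.
\begin{enumerate}[(R1)]
\item No four consecutive letters read $1\,x\,1\text{-}1$ or $1\,x\,3\,x'$ with $x\neq1$ and $x'\neq3$.
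\item If $y_v=2$ or $\alpha_v=-1$, then $\beta_{v-2}-\alpha_{v+2}\neq6-m$.
\item If $m=6$, then $\beta_{v+1}-\alpha_v$ and $\beta_{v+4}-\alpha_{v+3}$ are not both 1.
\end{enumerate}
Indeed, by \eqref{eq:word}, a violation produces the twins $v,v+1$ in (R1), where $x=y_v$, the twins $v-1,v+1$ in (R2), and the twins $v-1,v+2$ in (R3).

Table~\ref{tab:red} lists some words that we shall meet and discard. In each row, $\sigma$ is admissible, as one sees by moving the arcs. For instance, $(0\,3)(4\,5)$ reflects the pentagon $0,2,3,4,5$ and fixes all other edges. Each $\sigma$ has several cycles and agrees with $\gamma$ at some vertex, so these digraphs are reducible by (A).

\begin{table}[ht]
\centering
\begin{tabular}{l|l|l}
word & $X_0,\dots,X_{m-1}$ & $\sigma$\\ \hline
\wo{22222}, \wo{1-1-1-1-1-}, \wo{1-1-1-1-1-1-} & an undirected cycle & $v\mapsto1-v$\\
\wo{311-11} & 24, 34, 13, 02, 23 & $(0\,1)(2\,3)$\\
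\wo{11?1?1-1-1-} & 25, 03 or 02, 14 or 13, 24, 35, 04 & $(0\,3)(4\,5)$\\
\wo{323121} & 25, 45, 04, 15, 03, 23 & $(0\,2)(4\,5)$\\
\wo{323131} & 25, 45, 04, 01, 03, 23 & $(0\,2)(4\,5)$\\
\wo{3231-11} & 25, 45, 04, 14, 03, 24 & $(0\,1)(2\,3\,4)$\\
\wo{313111} & 25, 45, 14, 15, 03, 24 & $(1\,2\,5)$\\
\wo{313221} & 25, 45, 14, 15, 02, 23 & $(0\,1)(2\,4)$
\end{tabular}
\caption{Reducible words. A question mark stands for an optional hyphen.}\label{tab:red}
\end{table}

\subsubsection{Ten vertices}

\begin{theorem}
For $m=5$, the irreducible switching digraphs are $S_5$, $S_5^*$ and $F_5$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:families} and duality, it remains to show that an irreducible $X$ with $k=2$ has the word \wo{11111}, which is that of $F_5$.

Suppose that $y_0=3$, so that $y_2=y_3=1$ with a hyphen between them. If $y_4\neq1$, then (R1) gives $y_1=3$, which forces $y_4=1$ after all. So $y_4=1$, and by symmetry $y_1=1$. Rule (R1) allows no further hyphens, and the word is \wo{311-11}.

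Suppose that there is no 3 and that $y_0=2$. If $y_3=1$, then (R2) gives a hyphen between $y_1$ and $y_2$. Thus $y_2=1$, and by symmetry there is a hyphen between $y_3$ and $y_4$. Now $y_4y_0y_1y_2$ violates (R1). So $y_v=2$ implies $y_{v+3}=2$, and the word is \wo{22222}.

If all letters are 1, then $\alpha_v=-1$ implies $\alpha_{v+2}=-1$ by (R2). So there are five hyphens or none. Of the four words found, all but \wo{11111} are in Table~\ref{tab:red}.
\end{proof}

\subsubsection{Twelve vertices}

\begin{theorem}
For $m=6$, the irreducible switching digraphs are, up to rotation, the nine digraphs of Table~\ref{tab:irr} and their nine duals.
\end{theorem}

\begin{table}[ht]
\centering\small
\begin{tabular}{c|l|l|l|l}
& word & $X_0,\dots,X_5$ & $q_X(x)$ & $X,X^*$ in \cite{ABS}\\ \hline
1&\wo{2211-11} & 25, 35, 04, 24, 03, 14 & $x^5+2x^4+x^3-x^2+x+1$ & $B_1,B_{11}$\\
2&\wo{211-1-11} & 25, 35, 13, 24, 03, 14 & $x^5+2x^4+x^3+x-1$ & $B_{10},B_3$\\
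3&\wo{3231-1-1} & 25, 45, 04, 14, 35, 24 & $x^5+2x^4+x^3-x^2-x-1$ & $B_4,B_2$\\
4&\wo{323111} & 25, 45, 04, 15, 03, 24 & $x^5+2x^4+3x^3+x^2-x-1$ & $B_5,B_{13}$\\
5&\wo{313121} & 25, 45, 14, 15, 03, 23 & $x^5+2x^4+3x^3+2x^2+x-1$ & $B_9,B_{17}$\\
6&\wo{333121} & 35, 45, 04, 15, 03, 23 & $x(x^4+2x^3+3x^2+3x+2)$ & $B_6,B_{14}$\\
7&\wo{333111} & 35, 45, 04, 15, 03, 24 & $x(x^4+2x^3+4x^2+4x+2)$ & $B_7,B_{15}$\\
8&\wo{313131} & 25, 45, 14, 01, 03, 23 & $x(x^4+2x^3+4x^2+3x+3)$ & $B_{12},B_{18}$\\
9&\wo{11-11-11-} & 25, 02, 14, 24, 03, 04 & $(x+1)(x^4+x^3-2x+1)$ & $B_{16},B_8$
\end{tabular}
\caption{The irreducible words for $m=6$. The last column names the equivalent matrices in \cite[Table~1]{ABS}.}\label{tab:irr}
\end{table}

\begin{proof}
By Theorem~\ref{thm:families}(i) and duality, we may assume that $k=2$. Let $X$ be irreducible. We show that, up to rotation and reversal, its word is in one of the two tables.

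Recall that no two 3s are opposite. We claim that \emph{if $y_v=2$, then $y_{v-2}=y_{v+2}\neq2$}. Take $v=0$. Rule (R2) excludes $(y_2,y_4)=(3,1)$. If $y_4=2$, then (R2) at 4 gives $y_2=1$, and (R2) at 0 gives $\alpha_2=-1$, so that (R2) fails at 2. The claim follows by symmetry.

\emph{Case 1: two 3s are at distance two,} say $y_0=y_2=3$. Then $y_3,y_5\leq2$. By the claim and symmetry, $y_1y_3y_5$ is one of the following.
\begin{itemize}
\item $311$. Here $y_4\leq2$, and (R2) at 5 and its reverse forbid hyphens. We get \wo{333121} and \wo{333111}.
\item $211$. We get \wo{323131}, \wo{323121}, \wo{323111}, \wo{3231-11} and \wo{3231-1-1}.
\item $111$. Rule (R1) forbids hyphens. We get \wo{313131}, \wo{313121} and \wo{313111}.
\item $121$. Rule (R1), applied to $y_4y_3y_2y_1$, gives $y_4\neq1$. We get \wo{313221} and a rotation of \wo{323131}.
\end{itemize}

\emph{Case 2: no two 3s are at distance two, and some letter is not 1.} Let $y_0$ be a largest letter. By the claim, $y_2=y_4=1$ and $y_3\leq2$. If $y_0=3$ and $y_5\neq1$, then (R1) gives $y_1=3$, and its reverse gives $y_5=3$, which is Case~1. So $y_0=3$ implies $y_1=y_5=1$. If $y_0=2$, then at most one of $y_1,y_3,y_5$ is 2. Up to symmetry, two possibilities remain.
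\begin{itemize}
\item $y_1=y_5=1$. Rule (R1) gives $\alpha_2=\alpha_5=0$. Rule (R3) at 1 gives $\alpha_4=-1$, and by symmetry $\alpha_3=-1$. Then (R2) at 4 gives $y_0\neq3$. We get \wo{211-1-11}.
\item The letters are $221111$. Rule (R3) at 1 and at 2 gives $\alpha_4=-1$ and $\alpha_5=0$, and by symmetry $\alpha_3=0$. We get \wo{2211-11}.
\end{itemize}

\emph{Case 3: all letters are 1.} By (R3), of any two opposite gaps at least one has a hyphen. So the hyphens alternate, or three consecutive gaps have one. We get \wo{11-11-11-}, \wo{1-1-1-1-1-1-} and \wo{11?1?1-1-1-}.

This leaves the nine words of Table~\ref{tab:irr}. Each of them satisfies \eqref{eq:h} and equals its reverse up to rotation. Their polynomials $q_X$ are different, so the digraphs are inequivalent. It remains to prove that they are irreducible.

The quintics and quartics in the table are irreducible over $\mathbb{Q}$. The one in row~7 is an Eisenstein polynomial. Each of the others has no integer root, and modulo 2 it is irreducible or a linear factor times an irreducible one. So Lemma~\ref{lem:equitable}(ii) settles rows 1--5.

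In rows 6--9, an admissible $\sigma\neq1$ that is not a 6-cycle has five cycles or two. Five cycles would give twins by Lemma~\ref{lem:equitable}, and there are none. If there are two cycles, then the eigenvector for the simple eigenvalue $0$ or $-1$ is constant on each of them. This eigenvector is $(1,-1,1,-1,-1,1)$ in rows 6 and 7, $(1,-1,1,-1,1,-1)$ in row 8, and $(1,-2,1,-2,1,-2)$ in row 9. We now apply \eqref{eq:adj}.
\begin{itemize}
\item In rows 6 and 7, $\sigma(0)\in\{2,5\}$ must be adjacent to both 3 and 5, which is impossible.
\item In row 8, $\sigma(0)\in\{2,4\}$ must be adjacent to both 2 and 5, which is impossible.
\item In row 9, the single arcs $0\to2$ and $1\to0$ force $\sigma(0)=4$ and $\sigma(1)=5$. Then $\sigma(2)=0$, and $\varphi_\sigma(1,0)=\varphi_\sigma(1,2)$.
\end{itemize}
Hence (B) applies to all four rows.
\end{proof}

\subsection{Fano switching}

Let $R=R_{\mathrm{Fano}}$, with coordinates in $\Z/7\Z$. Column $j$ is $\frac12Q_j-e_j$ with $Q_j=j+\{0,3,5,6\}$. The code $\cC=\cC_R$ has dimension 3, and its nonzero words are the seven \emph{quadrangles} $Q_j$. Two quadrangles share two points, and two points lie in exactly two quadrangles. For $B\in\cB_R$, let $T$ be the linear map that $B$ induces on $\cC$.

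\begin{theorem}\label{thm:fano}
A matrix $B\in\cB_{R_{\mathrm{Fano}}}$ is irreducible if and only if $T$ has no invariant subspaces other than $0$ and $\cC$. There are two such matrices up to equivalence: the cycle $(0,1,\dots,6)$, and the graph in which $0,\dots,6$ have the neighbourhoods
\[
12346,\quad 06,\quad 0,\quad 046,\quad 035,\quad 46,\quad 0135.
\]
\end{theorem}
\begin{proof}
Given another invariant subspace, Lemma~\ref{lem:split} applies, since $\1\in M$ has norm 7. Both factors have a code of dimension at most 2, so they are decomposable by Theorem~\ref{thm:crs}. Conversely, let $B$ be reducible, and let $P$ be the first partial product that is not a permutation matrix. It is decomposable, and Lemma~\ref{lem:code} shows that $\cC_P$ is a nonzero invariant subspace of $\cC$. If $\cC_P=\cC$, then the column supports of $P$ would be quadrangles that cover all points and meet pairwise, so $P$ would be indecomposable. This proves the criterion.

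Next we show that an irreducible $B$ is determined by $T$. Let $Q=Q_j$, and write $Q\cap TQ=\{a,b\}$ and $Q\setminus TQ=\{c,d\}$. The graph induced on $Q$ has odd degrees exactly at $a$ and $b$, and $\varepsilon(Q)=2\deg_Q(j)$. If $j\in\{a,b\}$, its edges therefore form one of the paths $acb$ and $adb$. Otherwise its non-edges form one of the paths $cad$ and $cbd$. In either case, the two candidates agree on $ab$ and $cd$, and differ on each of the other four pairs. In particular, $T$ decides whether $Q\cap TQ$ is an edge, for every $Q$. So it also decides whether $Q\cap T^{-1}Q$ is an edge. This is one of the other four pairs, because $T^{-1}Q\notin\langle Q,TQ\rangle$. Hence $T$ determines the graph on every quadrangle, and so it determines $B$.

Complementation replaces $T$ by $T+I$, so we may assume that $T$ has characteristic polynomial $x^3+x+1$. These maps form one conjugacy class of $\mathrm{GL}(3,2)$, with centralizer $\langle T\rangle$, so there are $168/7=24$ of them. The 21 permutations $v\mapsto2^iv+j$ commute with $R$ and act on these maps by conjugation. A stabilizer is trivial unless $T$ is one of the six non-trivial translations, in which case it has order 7. So the orbits have sizes 21 and 3, and there are at most two classes.

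The cycle commutes with $R$ and maps $Q_j$ to $Q_{j+2}$. The second graph satisfies $BR=RB'$, where $B'$ has the neighbourhoods $12$, $02456$, $0135$, $24$, $135$, $124$, $1$. It permutes the quadrangles cyclically in the order $Q_0,Q_6,Q_1,Q_4,Q_2,Q_3,Q_5$. So both graphs are irreducible members of $\cB_R$. They have 7 and 10 of the 21 possible edges, and are therefore inequivalent.
\end{proof}

\subsection{Cube switching}

Let $R=R_{\mathrm{cube}}$. Its column supports are 1357, 2468, 1467, 2358, 1368, 2457, 1458 and 2367. They span the extended Hamming code $\cC=\cC^\perp$, which consists of $0$, $\1$ and the 14 planes of an affine space $\mathrm{AG}(3,2)$. Again, $T$ denotes the map that $B\in\cB_R$ induces on $\cC$.

Choose $u'\in L_R$ with $\overline{2u'}=\1$, and put $u=\frac12\1-u'\in L$. Define the linear form $\lambda(Q)=\bar u\cdot Q$ on $\cC$. For $y\in L_R$ we have $y\cdot y\equiv y\cdot\1\equiv\lambda(\overline{2y})\pmod 2$. So $\lambda$ is the form that equals 1 on all column supports. The walk counts $w_j=\1^TB^j\1$ satisfy
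\begin{equation}\label{eq:walks}
w_j/4\equiv\lambda(T^j\1)\pmod2.
\end{equation}
To see this, write $w_j/4$ as the sum of the three integers $u^TB^ju$, $u'^TB^ju'$ and $u^TB^j(2u')$. For odd $j$, the first two are even, since $B$ and $R^TBR$ are symmetric with zero diagonal. For $j=2i$, their sum is congruent to $\1^TB^i(u+u')=w_i/2$, which is even too.

\begin{theorem}
Every member of $\cB_{R_{\mathrm{cube}}}$ is reducible.
\end{theorem}
\begin{proof}
Suppose that $B$ is irreducible.

\emph{Step 1: invariant subspaces.} We claim that
\begin{equation}\label{eq:star}
\text{every $T$-invariant subspace $\cK\neq0,\cC$ satisfies $\1\in\cK$ and $\lambda(\cK)=0$.}
\end{equation}
If $\1\notin\cK$ or $\lambda(\cK)\neq0$, then $M$ or $M'$ in Lemma~\ref{lem:split} has a vector of odd norm. We obtain two factors with codes of dimension at most 3. By Theorem~\ref{thm:crs}, each is decomposable or equals $R_8$ up to permutations. All members of $\cB_{R_8}$ are reducible, so a factor of the second kind can be split further, and $B$ is reducible. This proves \eqref{eq:star}. We now show that \eqref{eq:star} is impossible.

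\emph{Step 2: $T$ has trace zero and determines the parity of $\varepsilon$ on triples.} The parity of $\varepsilon$ is additive on $\cC$, because $Q^TBQ'$ is even for $Q,Q'\in\cC$. It vanishes on the column supports by Lemma~\ref{lem:code}(iii), and hence on all of $\cC$. Three vertices span a plane $Q$ with a fourth point $z$, and so
\begin{equation}\label{eq:triple}
\varepsilon(Q\setminus\{z\})\equiv\deg_Q(z)\equiv(TQ)(z)\pmod2.
\end{equation}
Take four points that are not coplanar. Their four triples span planes $Q_1,\dots,Q_4$ with fourth points $z_1,\dots,z_4$, and $z_i\in Q_j$ exactly when $i=j$. Thus the $Q_i$ form a basis of $\cC$, and $\operatorname{tr}T=\sum_i(TQ_i)(z_i)$. By \eqref{eq:triple}, this sum counts each edge among the four points twice, so it is zero.

\emph{Step 3: reduction to three graphs.} By \eqref{eq:star}, $\cC$ has a unique minimal invariant subspace, and it contains $\1$. So $\cC\cong\F_2[x]/(p^e)$ for an irreducible polynomial $p$, and $p(T)\1=0$. Complementation replaces $T$ by $T+I$, so we may assume that $p\neq x+1$. As the trace is zero, $p^e$ is $x^4$, $(x^2+x+1)^2$ or $x^4+x+1$. Accordingly, $\cC$ has a basis $\1,a,b,c$ on which $T$ acts as in Table~\ref{tab:cube}. (In the second row, choose $b$ with $p(T)b=\1$.) Give each vertex $v$ the label $4a(v)+2b(v)+c(v)$.

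\begin{table}[ht]
\centering\small
\begin{tabular}{l|l|l}
$p^e$ & $T\1,\ Ta,\ Tb,\ Tc$ & neighbourhoods of $0,\dots,7$\\ \hline
$x^4$ & $0,\ \1,\ a,\ b$ & 37, 2457, 14, 0467, 1236, 17, 34, 0135\\
$(x^2+x+1)^2$ & $a,\ \1+a,\ c,\ \1+b+c$ & 14, 06, 37, 25, 067, 367, 145, 245\\
$x^4+x+1$ & $a,\ b,\ c,\ \1+a$ & 1347, 03, 36, 012567, 0, 367, 235, 035
\end{tabular}
\caption{Three graphs $\tilde B$ and their action on the code.}\label{tab:cube}
\end{table}

The graph $\tilde B$ in the same row also induces $T$: each vertex $v$ has degree $(T\1)(v)$ modulo 2, and the bitwise sum of its neighbours has the digits $(Ta)(v)$, $(Tb)(v)$, $(Tc)(v)$. Moreover, $\tilde B$ has an even number of edges inside each of $\1,a,b,c$. So $\tilde B$ satisfies \eqref{eq:triple} as well.

Let $U$ be the set of vertices whose adjacency to $0$ differs in $B$ and $\tilde B$. Since $B+\tilde B$ annihilates $\cC$, we have $U\in\cC^\perp$, that is, $U\in\cV_R$. Applying \eqref{eq:triple} to the triples through $0$ shows that the two graphs differ by Seidel switching on $U$. In other words, $J-2\tilde B=D(J-2B)D$ with $D=\mathrm{diag}(\1-2U)$. Put $D'=\mathrm{diag}(R^TD\1)$, which has diagonal entries $\pm1$, and $\tilde R=DRD'$. Then $\tilde R$ is regular orthogonal with the same column supports as $R$, and
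\[
\tilde R^T(J-2\tilde B)\tilde R=D'(J-2R^TBR)D'
\]
is a $\pm1$-matrix. So $\tilde B\in\cB_{\tilde R}$. Replacing $(B,R)$ by $(\tilde B,\tilde R)$, and choosing $u,u'$ anew, leaves $\cC$, $T$ and $\lambda$ unchanged, and \eqref{eq:walks} and \eqref{eq:star} still hold. We may thus assume that $B=\tilde B$.

\emph{Step 4: the three contradictions.} In the first row, \eqref{eq:star} gives $\lambda(T\cC)=0$, so $Bu\in L\cap L_R$ by Lemma~\ref{lem:code}(ii). From $T\1=0$ we get $Bu'\in L\cap L_R$. Hence $\frac12B\1=(1,2,1,2,2,1,1,2)$ lies in $\cC$ modulo 2. But $\{0,2,5,6\}$ is not a plane.

In the second row, \eqref{eq:star} applied to $\langle\1,a\rangle$ gives $\lambda(T\1)=0$. But $w_1=20$, contrary to \eqref{eq:walks}.

In the third row, $T^6=T^3+T^2$, so $w_2+w_3+w_6$ is divisible by 8 by \eqref{eq:walks}. But
\[
B^2\1=(12,10,9,17,4,12,11,13),\qquad B^3\1=(44,29,28,67,12,41,38,41),
\]
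so $w_2+w_3+w_6=88+300+13000\equiv4\pmod8$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Concluding remarks}\label{sec:end}

We recovered the classification of \cite{ABS} without enumerating any of the sets $\cB_R$ of order greater than 4. In particular, we did not need, and did not rederive, the list of 40 reducible Cube switching sets given there. The proof explains two features of the classification. The 18 methods on twelve vertices form nine dual pairs, and the two Fano methods correspond to the two orbits of a group of order 21 on 24 Singer cycles.

The lemmas of Sections~\ref{sec:digraph} and~4.1 hold for every $m\geq3$, so they may help with larger switching sets. Every reduction that we found for $m\leq6$ has only two steps, as in (A). We do not know whether two steps suffice for all $m$.

\end{document}
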